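\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Nielsen realization for $K3$ surfaces]{A short proof of the failure of smooth Nielsen realization for $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baraglia and Konno found a mapping class of order two on a $K3$ surface whose action on homology is induced by a continuous involution, but by no smooth one. We give a short proof of this theorem which makes no use of the Torelli theorem, Einstein metrics or moduli spaces. The mapping class is the product of an explicit holomorphic involution and a Dehn twist commuting with it. The same involution gives a loop of homeomorphisms which is not homotopic to a loop of diffeomorphisms. We also shorten the proof that the mapping class group splits over its image in the isometry group of the intersection lattice.
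\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a direct proof that the smooth and continuous Nielsen realization problems for a $K3$ surface have different answers.

Throughout, $X$ is the smooth $4$-manifold underlying a $K3$ surface and $L = H_2(X;\mathbb{Z}) \cong H^2(X;\mathbb{Z})$ is its intersection lattice. We write $Diff(X)$ and $Homeo(X)$ for the groups of diffeomorphisms and homeomorphisms, $Mod(X)$ for $\pi_0(Diff(X))$, and $\Gamma$ for the image of $Mod(X)$ in $Aut(L)$. Our main subject is the following theorem of Baraglia and Konno.

\begin{theorem}[{\cite[Theorem 1.2]{bk}}]\label{thm:nielsen}
The group $Mod(X)$ contains a subgroup $G$ of order $2$ with the following properties.
\begin{itemize}
\item[(1)] $G$ has no lift to a subgroup of order $2$ of $Diff(X)$.
\item[(2)] The image of $G$ in $Aut(L)$ is non-trivial and has a lift to a subgroup of order $2$ of $Homeo(X)$.
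\end{itemize}
\end{theorem}

The proof in \cite{bk} starts from a continuous involution, and most of the work lies in finding a mapping class \emph{of order two} with the same action on $L$. This is done by determining $\Gamma$ and splitting the map $Mod(X) \to \Gamma$. The splitting comes from the moduli space of Einstein metrics, through the global Torelli theorem and the surjectivity of the period map. Konno's extension of Theorem \ref{thm:nielsen} to connected sums \cite{kon} relies on the same splitting. Farb and Looijenga \cite{fl} showed that the Dehn twist about a $(-2)$-sphere satisfies (1); see \cite{kon, ls} for other proofs and generalizations. To get (2) for that class, however, one would also have to construct a continuous involution inducing a reflection.

Our observation is that this last problem disappears when the twist is composed with a holomorphic involution $\nu$ exchanging two $E_8$-configurations. The product has order two in $Mod(X)$ because the two factors commute. It permutes a basis of $L$, and this makes it easy both to build a continuous involution and to rule out a smooth one. No information about $\Gamma$ is needed, and neither are the spin lifts and the results of Edmonds \cite{ed} used in \cite{bk}. Two deep inputs remain, both also present in \cite{bk}: Freedman's classification, and the absence of smooth spheres of positive square in $X$.

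The individual ingredients are known. The involution $\nu$ is of the kind studied by Shioda--Inose \cite{si} and Morrison \cite{mor}, and the isotopy for the squared twist is Seidel's \cite{sei}. The equivariant connected sum, and the idea of playing the $G$-signature theorem against the adjunction inequality, are taken from \cite{bk}.

Theorem \ref{thm:nielsen} is proved in Sections \ref{sec:two} and \ref{sec:nielsen}. The remaining two sections, on which that proof does not depend, treat the other two theorems of \cite{bk}.

\begin{theorem}[{\cite[Theorem 1.3]{bk}}]\label{thm:loop}
Some element of $\pi_1(Homeo(X))$ is not in the image of $\pi_1(Diff(X))$.
\end{theorem}

The original proof compares two families over the torus, one of them built from the splitting. We instead join $\nu$ to a continuous involution with a fixed surface, and square the path. The gauge-theoretic input still comes from \cite{bk2}, but the Torelli theorem is again unnecessary.

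\begin{theorem}[{\cite[Theorem 1.1]{bk}}]\label{thm:section}
The surjection $Mod(X) \to \Gamma$ admits a homomorphic section.
\end{theorem}

Here we do use the Torelli theorem, and the underlying idea is that of \cite{bk, gia, gkt}. The only gain is that the universal family of K\"ahler $K3$ surfaces replaces the space of Einstein metrics and its homotopy quotient.

\section{Two commuting diffeomorphisms of $K3$}\label{sec:two}

We take for $X$ the minimal elliptic surface over $\mathbb{P}^1$ with Weierstrass equation
\[
y^2 = x^3 + t^5(1+t^2).
\]
The equation has the same form in the coordinates $(1/t,\, x/t^4,\, y/t^6)$ at infinity. By the standard theory of Weierstrass models \cite{mir}, $X$ is a $K3$ surface. Its singular fibres are of type $II^*$ over $t = 0,\infty$ and of type $II$ over $t = \pm i$, and its zero section $S$ is a sphere of square $-2$. The formula
\[
\nu(t,x,y) = (1/t,\; x/t^4,\; -y/t^6)
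\]
defines an involution of the Weierstrass model, and hence of its minimal resolution $X$. It preserves $S$ and exchanges the two fibres of type $II^*$. Its fixed points lie in the smooth fibres over $t = \pm 1$, where it acts by $(x,y) \mapsto (x,-y)$. So $\nu$ has exactly $8$ fixed points.

In each fibre of type $II^*$, the eight components disjoint from $S$ span a negative definite $E_8$-lattice. Call these lattices $E$ and $E'$. Let $a$ be the class of a fibre and put $b = a + [S]$. Then $a^2 = b^2 = 0$ and $a \cdot b = 1$, so $a,b$ span a hyperbolic plane $U$, which is orthogonal to $E$ and $E'$. As these three lattices are unimodular, there is an orthogonal decomposition
\begin{equation}\label{equ:lattice}
L = E \oplus E' \oplus U \oplus M.
\end{equation}
The lattice $M$ is even and unimodular of signature $(2,2)$, so it is a sum of two hyperbolic planes.

\begin{lemma}\label{lem:nu}
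The isometry $\nu_*$ exchanges $E$ and $E'$ and is the identity on $U \oplus M$.
\end{lemma}
\begin{proof}
Clearly $\nu_*$ exchanges $E,E'$ and fixes $a,b$, so it preserves $M$. The Lefschetz formula reads $8 = 2 + 2 + \mathrm{tr}(\nu_*|_M)$. An involution of trace $4$ on a lattice of rank $4$ is the identity.
\end{proof}

\begin{lemma}\label{lem:tau}
There is a diffeomorphism $\tau$ of $X$ which commutes with $\nu$, whose square is smoothly isotopic to the identity, and whose action on $L$ exchanges $a,b$ and is the identity on $E \oplus E' \oplus M$.
\end{lemma}
\begin{proof}
On $S = \mathbb{P}^1$ with its round metric, $\nu$ is the rotation $t \mapsto 1/t$. The holomorphic $2$-form of $X$ is preserved by $\nu$, since $d\nu = -1$ at a fixed point. It therefore identifies the normal bundle of $S$ equivariantly with the cotangent bundle. Hence $S$ has an invariant tubular neighbourhood diffeomorphic to
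\[
TS^2 = \{ (q,v) \in \mathbb{R}^3 \times \mathbb{R}^3 \; | \; |q| = 1, \; q \cdot v = 0 \},
\]
on which $\nu$ acts by an element of $SO(3)$.

We let $\tau$ be the usual Dehn twist in this neighbourhood, and recall its properties following \cite{sei}. For $v \neq 0$ and $0 \le s \le \pi/2$, consider the unit vector
\[
u_s(q,v) = \cos(s) \, \frac{q \times v}{|v|} + \sin(s) \, q.
\]
Given a smooth function $\beta$ on $[0,\infty)$, let $T_{s,\beta}$ rotate both $q$ and $v$ about the axis $u_s(q,v)$ through the angle $\beta(|v|)$. This map commutes with $SO(3)$ and preserves $u_s$ and $|v|$, so $T_{s,\beta} T_{s,\beta'} = T_{s,\beta+\beta'}$.

Choose $\theta$ equal to $\pi$ near $0$ and to $0$ on $[1,\infty)$, and set $\tau = T_{0,\theta}$. Near the zero section $\tau(q,v) = (-q,-v)$, and $\tau$ is the identity for $|v| \ge 1$. So $\tau$ extends to a diffeomorphism of $X$ commuting with $\nu$.

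The maps $T_{s,2\theta}$ are the identity near the zero section, so they form an isotopy from $\tau^2$ to $T_{\pi/2,2\theta}$. The axis $u_{\pi/2} = q$ is smooth across the zero section, so the maps $T_{\pi/2,2\lambda\theta}$, with $\lambda$ going from $1$ to $0$, continue this isotopy to the identity. Both isotopies are supported in $|v| \le 1$.

Finally, $\tau$ is supported near $S$, so $\tau_* z - z$ is a multiple of $[S]$ for all $z \in L$. As $\tau_*$ is an isometry sending $[S]$ to $-[S]$, it is the reflection $z \mapsto z + (z \cdot [S])[S]$. Since $[S] = b-a$, this is the action claimed.
\end{proof}

\section{Proof of Theorem \ref{thm:nielsen}}\label{sec:nielsen}

Let $\phi = (\nu\tau)_*$. By Lemmas \ref{lem:nu} and \ref{lem:tau},
\begin{equation}\label{equ:phi}
\text{$\phi$ exchanges $E$ with $E'$ and $a$ with $b$, and is the identity on $M$.}
\end{equation}
In particular $\phi \neq 1$. Since $(\nu\tau)^2 = \tau^2$ is smoothly isotopic to the identity, $\nu\tau$ generates a subgroup $G \subset Mod(X)$ of order $2$ whose image in $Aut(L)$ is $\{1,\phi\}$. The next two lemmas prove (2) and (1) respectively, and so complete the proof of Theorem \ref{thm:nielsen}.

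\begin{lemma}\label{lem:top}
Each of $\phi$ and $\nu_*$ is induced by a continuous involution of $X$ which is locally linear and has a fixed surface.
\end{lemma}
\begin{proof}
On $S^2 \times S^2$, let $w$ exchange the factors and let $r$ rotate the first factor by $\pi$. Both involutions preserve orientation and have a fixed surface. On homology, $w$ exchanges the two standard generators and $r$ is the identity. Form the equivariant connected sum of $w,r,r$ at fixed points. Then, at a pair of balls exchanged by the involution, attach two copies of Freedman's closed simply-connected manifold with negative definite form $E_8$, and extend the involution by exchanging the copies.

We obtain an involution of a closed simply-connected topological $4$-manifold $X'$. By (\ref{equ:lattice}) and (\ref{equ:phi}), there is an isometry $H_2(X';\mathbb{Z}) \to L$ carrying its action to $\phi$. By Freedman's theorem \cite{fre}, \cite[\S 10.1]{fq}, every isometry between even intersection forms of closed simply-connected oriented $4$-manifolds is induced by a homeomorphism. Conjugating by such a homeomorphism gives the required involution of $X$. For $\nu_*$, use $r,r,r$ in place of $w,r,r$.
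\end{proof}

\begin{lemma}\label{lem:smooth}
No smooth involution of $X$ induces $\phi$.
\end{lemma}
\begin{proof}
Suppose that $g$ is such an involution. It preserves orientation, so its fixed set $F$ is a finite disjoint union of points and closed surfaces. By (\ref{equ:phi}), $g_*$ permutes a basis of $L$, with four fixed vectors and nine exchanged pairs. The Lefschetz formula gives $\chi(F) = 2 + 4 = 6$.

The same number bounds the total mod $2$ Betti number of $F$, by Borel's standard argument \cite{bor}. Indeed, take coefficients in $\mathbb{F}_2$. The action is free on $X \setminus F$, so $H^k_{\mathbb{Z}_2}(X,F) = H^k(X/g,F) = 0$ for $k > 4$. Thus
\[
H^5_{\mathbb{Z}_2}(X) \cong H^5_{\mathbb{Z}_2}(F) \cong H^0(F) \oplus H^1(F) \oplus H^2(F).
\]
Free modules have no group cohomology in positive degrees, so the spectral sequence of the Borel construction gives
\[
\dim H^5_{\mathbb{Z}_2}(X) \le \sum_{j=0,2,4} \dim H^{5-j}(\mathbb{Z}_2 ; H^j(X)) = 1 + 4 + 1 = 6.
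\]
Comparing with $\chi(F) = 6$, we get $H^1(F;\mathbb{F}_2) = 0$. So every surface in $F$ is a sphere.

The $G$-signature theorem for involutions \cite[\S 6]{as} states that the sum of the self-intersection numbers of the fixed surfaces is
\[
\mathrm{tr}(\phi|_{H^+}) - \mathrm{tr}(\phi|_{H^-}),
\]
where $L \otimes \mathbb{R} = H^+ \oplus H^-$ is an invariant orthogonal splitting into positive and negative definite parts. The summands $E \oplus E'$ and $M$ each contribute $0$. The summand $U$ contributes $2$, because $\phi$ fixes the positive vector $a+b$ and negates the negative vector $a-b$. Hence one of the spheres in $F$ has positive self-intersection.

This is impossible. By the adjunction inequality \cite{km1}, \cite[Theorem 11]{law}, a smoothly embedded connected oriented surface $\Sigma \subset X$ with $[\Sigma]^2 > 0$ satisfies $2\,\mathrm{genus}(\Sigma) - 2 \ge [\Sigma]^2$.
\end{proof}

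\section{Proof of Theorem \ref{thm:loop}}

By Lemma \ref{lem:top} there is a locally linear involution $f$ with a fixed surface such that $f_* = \nu_*$. Homeomorphisms of $X$ with the same action on $L$ are isotopic \cite{per, qui, gghkp}, so there is a path $h_t$ in $Homeo(X)$ from $h_0 = \nu$ to $h_1 = f$. Then
\[
\gamma_t = h_t \circ h_t
\]
is a loop based at the identity. We show that it does not come from $\pi_1(Diff(X))$. The invariant used is the distinction between even and odd involutions of Atiyah and Bott \cite{ab}, put in a form that applies to homeomorphisms.

Let $P$ be the space of orientation-preserving topological embeddings $\mathbb{R}^4 \to X$, with the compact-open topology. The corresponding space of smooth embeddings is homotopy equivalent to the oriented frame bundle $Fr(X)$. Both spaces fibre over $X$ by evaluation at $0$. By Kister's theorem \cite{kis}, the map between the fibres is equivalent to $SO(4) \to STop(4)$, which is bijective on $\pi_0$ and $\pi_1$ because $Top(4)/O(4)$ is $2$-connected \cite[\S 8.7]{fq}. As $X$ is simply-connected and spin, we conclude that $P$ is path-connected and
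\[
\pi_1(P) \cong \pi_1(Fr(X)) \cong \pi_1(SO(4)) = \mathbb{Z}_2.
\]
The generator is $e \circ A_t$, for any $e \in P$ and any essential loop $A_t$ in $SO(4)$.

Fix a smooth $e_0 \in P$. Evaluation on $e_0$ gives a homomorphism
\[
ev : \pi_1(Homeo(X)) \to \pi_1(P) = \mathbb{Z}_2.
\]
The result we need from Seiberg--Witten theory is that the map $\pi_1(Diff(X)) \to \pi_1(Fr(X))$ given by acting on a frame is zero. This follows from \cite{bk2}, and is stated in this form and reproved in \cite[\S 2]{km2}. Thus $ev$ vanishes on the image of $\pi_1(Diff(X))$, and it is enough to prove that $ev(\gamma) \neq 0$.

Let $h$ be any continuous involution of $X$. Choose $e \in P$ and a path $c$ in $P$ from $e$ to $he$. Then $c$ followed by $hc$ is a loop. Let $\epsilon(h) \in H_1(P;\mathbb{Z}) = \mathbb{Z}_2$ be its class. Changing $c$ by a loop $\ell$ adds $\ell + h_*\ell = 0$. If $d$ is a path from $e'$ to $e$, then $d + c - hd$ runs from $e'$ to $he'$ and gives the same class. So $\epsilon(h)$ depends only on $h$.

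At a fixed point of $\nu$ or $f$, choose a chart $e \in P$ with $he = eA$, where $A \in SO(4)$. Write $A = \exp(\xi)$ and take $c(t) = e \circ \exp(t\xi)$. The resulting loop is $e \circ \exp(t\xi)$ for $0 \le t \le 2$. For $\nu$ we have $A = -1$, and the loop is a full turn in each of two orthogonal planes. For $f$ we have $A = \mathrm{diag}(1,1,-1,-1)$, and the loop is a full turn in one plane. Hence $\epsilon(\nu) = 0$ and $\epsilon(f) = 1$.

Now choose a path $c_0$ from $e_0$ to $\nu e_0$, and let $c_t$ be $c_0$ followed by $(h_s e_0)_{0 \le s \le t}$. Then $c_t$ followed by $h_t c_t$ is a continuous family of paths from $e_0$ to $\gamma_t e_0$. At $t = 0$ and $t = 1$ these paths are loops representing $\epsilon(\nu)$ and $\epsilon(f)$. Therefore $ev(\gamma) = \epsilon(f) - \epsilon(\nu) \neq 0$. \qed

\section{Proof of Theorem \ref{thm:section}}

Let $K$ be the manifold of pairs $([\omega],\kappa) \in \mathbb{P}(L \otimes \mathbb{C}) \times (L \otimes \mathbb{R})$ satisfying
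\[
\omega^2 = 0, \quad \omega \cdot \overline{\omega} > 0, \quad \kappa \cdot \omega = 0, \quad \kappa^2 > 0.
\]
Let $K^0 \subset K$ be the set of pairs for which no $\delta \in L$ with $\delta^2 = -2$ is orthogonal to both $\omega$ and $\kappa$. We use the Torelli theorem and the surjectivity of the period map in the following form \cite[Chapter VIII, \S\S 12--14]{bhpv}. Marked $K3$ surfaces have a fine moduli space. Marked $K3$ surfaces equipped with a K\"ahler class form a real analytic manifold over it, which the refined period map identifies with $K^0$.

Pulling back the universal family gives a smooth bundle $\mathcal{Y} \to K^0$ of marked $K3$ surfaces. A marked $K3$ surface has no non-trivial automorphisms, so the action of $Aut(L)$ on $K^0$ by change of marking lifts to an action on $\mathcal{Y}$.

Taking the span of $\mathrm{Re}\,\omega, \mathrm{Im}\,\omega, \kappa$ makes $K$ a bundle with fibre $\mathbb{R}^3 \setminus \{0\}$ over the Grassmannian of oriented positive $3$-planes. This Grassmannian has two components, both contractible, and each is preserved by $\Gamma$ by Donaldson's theorem \cite{don}. The complement of $K^0$ in $K$ is a locally finite union of closed submanifolds of codimension $3$. By general position, $K^0$ has two components, each simply-connected and $\Gamma$-invariant.

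Choose a K\"ahler class on $X$, and let $p \in K^0$ be the point given by $X$ with this class and the identity marking, so that $\mathcal{Y}_p = X$. For $q,q'$ in the component of $p$, parallel transport gives a diffeomorphism $\Pi_{q',q} : \mathcal{Y}_q \to \mathcal{Y}_{q'}$ preserving the markings. By simple connectivity it is well defined up to isotopy. For $\alpha \in \Gamma$, let $s(\alpha) \in Mod(X)$ be the class of
\[
\mathcal{Y}_p \xrightarrow{\ \alpha\ } \mathcal{Y}_{\alpha p} \xrightarrow{\ \Pi_{p,\alpha p}\ } \mathcal{Y}_p .
\]
The first map changes the marking by $\alpha$ and the second preserves it, so $s(\alpha)$ induces $\alpha$ on $L$. Since $\Gamma$ acts by bundle automorphisms, we have, up to isotopy,
\[
s(\alpha)s(\beta) = \Pi_{p,\alpha p} \, \alpha \, \Pi_{p,\beta p} \, \beta = \Pi_{p,\alpha p} \, \Pi_{\alpha p,\alpha\beta p} \, \alpha\beta = s(\alpha\beta).
\]
So $s$ is the required section. \qed

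\end{document}
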